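\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\P{\mathbb P}\def\E{\mathbb E}
\def\V{\mathcal V}\def\C{\mathcal C}\def\Q{\mathcal Q}\def\K{\mathcal K}
\def\En{\mathcal E}\def\M{\mathcal M}\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Random walks on the vacant sets of\\ Poisson cylinders and Bernoulli lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the simple random walk on the giant component that remains in $\Z^d$, $d\geq3$, after the removal of a Poisson cloud of infinite cylinders, or of independently chosen lattice lines. When the density of obstacles is small, we prove a quenched invariance principle with non-degenerate covariance and a quenched local limit theorem in total variation. For cylinders, the strongest earlier result on this walk was transience. The same conclusions hold for affine obstacles of any codimension at least two, and whenever a finite-size condition is met.

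The proof adapts the perforated lattices of Sapozhnikov \cite{Sap} to holes shaped like tubes. It requires neither sprinkling nor any control of the parts of the cluster that lie inside the holes.
\end{abstract}

\section{Introduction}

Barlow \cite{Barlow} obtained Gaussian bounds for the random walk on supercritical Bernoulli clusters, and the quenched invariance principle was proved in \cite{SS,BB,MP}. Procaccia, Rosenthal and Sapozhnikov \cite{PRS} extended the invariance principle to the class of strongly correlated models of \cite{DRS}, which contains random interlacements and the level sets of the Gaussian free field. Sapozhnikov \cite{Sap} then proved Gaussian bounds and a local limit theorem for this class. His method is to cut small cubes out of the lattice, scale after scale, until no bad region is left, to prove a functional inequality on the resulting \emph{perforated lattice}, and to transfer it to the cluster.

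These results use two properties of the environment. Distant monotone events must decouple, after sprinkling, with a superpolynomially small error. Also, all long paths must be locally connected to each other, again up to a superpolynomially small error. The standard models left out by this theory are those with infinite rigid obstacles: the Poisson cylinders of Tykesson and Windisch \cite{TW} and the line percolation of Hil\'ario and Sidoravicius \cite{HS}. There, one obstacle damages an entire line of boxes, so the bad region cannot be enclosed in sparse cubes. A few parallel obstacles can also wall off a long corridor.

In this paper we determine the scaling limit of the random walk in both models when the obstacles are sparse. We show that a lattice can be perforated along tubes and remain well connected, and that an inequality for capacities on this lattice is by itself enough for the invariance principle.

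\subsection{General graphs}\label{sec:general}

Throughout, $d\geq3$, $|\cdot|$ and all distances refer to the $\ell^\infty$ norm, and $B(x,r)=\{y\in\Z^d:|y-x|\leq r\}$. Let $(\tau_x)_{x\in\Z^d}$ be an ergodic measure preserving action on a probability space $(\Omega,\P)$. A random set or graph $S$ is \emph{stationary} if $S(\tau_x\omega)=S(\omega)-x$.

Let $\C$ be a stationary infinite connected subgraph of $\Z^d$, with degrees $\mu_x$. Write $(X_t)_{t\geq0}$ for the discrete time simple random walk on $\C$, and $\mathrm P_x$ for its law from $x$ in a fixed environment. For $f:\C\to\R$, let $\En(f)$ be the sum of $(f(x)-f(y))^2$ over the edges $\{x,y\}$ of $\C$.

\begin{definition}\label{def:core}
A stationary set $\Sigma\subseteq\C$ with $\P[0\in\Sigma]>0$ is a \emph{core} of $\C$ if there is a constant $C$ such that almost surely, for all finitely supported $f:\C\to\R$,
\begin{equation}\label{eq:core}
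|\{x\in\Sigma:f(x)\geq1\}|\leq C\,\En(f)^{\frac d{d-2}}.
\end{equation}
\end{definition}

In other words, finite sets $A\subset\Sigma$ have capacity at least $c|A|^{(d-2)/d}$. Nothing is assumed about $\C\setminus\Sigma$. The following criterion is proved in Section~\ref{sec:qip}.

\begin{theorem}\label{thm:criterion}
If $\C$ has a core, then there is a deterministic positive definite matrix $\Gamma$ with the following property. For $\P$-almost every $\omega\in\{0\in\C\}$, the law under $\mathrm P_0$ of $(n^{-1/2}X_{\lfloor ns\rfloor})_{s\geq0}$ converges weakly, in the topology of locally uniform convergence, to that of Brownian motion with covariance $\Gamma$.
\end{theorem}

\subsection{The models}

Fix $1\leq j\leq d-2$. Obstacles are $j$-dimensional affine subspaces of $\R^d$. The case $j=1$ is the one of main interest.

\emph{Poisson model.} Let $u,\rho>0$. The obstacles form a Poisson process whose intensity is $u$ times the following measure: choose a linear $j$-dimensional subspace $E$ uniformly, and translate it by a vector distributed according to Lebesgue measure on $E^\perp$. The graph $\V$ consists of the edges of $\Z^d$ that, as segments, do not meet the Euclidean $\rho$-neighbourhood of any obstacle.

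\emph{Bernoulli model.} For each $I\subset\{1,\dots,d\}$ with $|I|=d-j$ fix $p_I\in(0,1]$. For each $I$ and $a\in\Z^I$, independently, the subspace $\{x:x_I=a\}$ is an obstacle with probability $1-p_I$. The graph $\V$ is induced by the vertices of $\Z^d$ that lie on no obstacle. Here we put $\rho=0$.

In both models $\V\cap B(x,r)$ is determined by the obstacles within distance $r+\rho$ of $x$. In the Poisson model,
\begin{equation}\label{eq:shared}
\E\big[\text{number of obstacles within distance $r$ of both $x$ and $y$}\big]\leq C(d)\,u\Big(\frac{r^2}{|x-y|}\Big)^{d-j}.
\end{equation}
Indeed, for given $E$ the relevant translations have volume at most $Cr^{d-j}$. There are none unless the projection of $x-y$ to $E^\perp$ has length at most $Cr$, which has probability at most $C(r/|x-y|)^{d-j}$. The shift by $(1,\dots,1)$ is mixing in both models, by \eqref{eq:shared} in the first and by independence in the second. Hence the action of $\Z^d$ is ergodic.

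\subsubsection{Assumption}

Given an integer $L$, call a component \emph{large} if it has at least $L^{d-1/2}$ vertices. Let $U_L(x)$ be the event that
\begin{itemize}\itemsep0pt
\item $\V\cap B(x,L)$ has a large component, and
\item all large components of $\V\cap B(x,L+1)$ are connected to each other in $\V\cap B(x,2L)$.
\end{itemize}
We assume the following at one sufficiently large scale $L$:
\begin{equation}\tag{U}\label{U}
\P[U_L(0)]\geq1-L^{-110d}.
\end{equation}
As in \cite{Sap}, components are compared by volume and not by diameter. Thin corridors therefore do not violate \eqref{U}.

\subsubsection{Examples}\label{sec:examples}

\begin{itemize}\itemsep0pt
\item[(1)] The event $U_L(0)$ occurs if no obstacle comes within distance $2L+\rho$ of $0$. So for any fixed $L$, \eqref{U} holds if $u$ is small enough, or if all $p_I$ are close enough to $1$.
\item[(2)] Let $p_c$ be the threshold of site percolation on $\Z^{d-j}$. Suppose that $p_{I_0}>p_c$, and first that $p_I=1$ for $I\neq I_0$. Then $\V$ is the product of supercritical site percolation with $\Z^j$, and a large component projects to one of diameter at least $cL^{3/4}$. By \cite[Theorems~4 and 5]{PP}, with probability at least $1-e^{-c\sqrt L}$ for large $L$, a cube of side of order $L$ in $\Z^{d-j}$ has a component of volume at least $cL^{d-j}$ and no second component of diameter at least $\sqrt L$. Thus \eqref{U} holds with strict inequality for all large $L$. For each such $L$ it persists when the other parameters are close to $1$, since $\P[U_L(0)]$ is a polynomial in them.
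\end{itemize}

\subsubsection{Known results}

The vacant set of Poisson cylinders percolates at small intensity. This was proved in \cite{TW} for $d\geq4$ and in \cite{HST} for $d=3$, where no plane section percolates. Alves and Teixeira \cite{AT} found a decoupling inequality that perturbs both $u$ and $\rho$. They used it to prove that the random walk on the discretised vacant set is transient with positive probability for small $u$. This is the closest earlier work.

For the Bernoulli model, the phase transition was established in \cite{HS} for lines and in \cite{AHLS} for higher-dimensional obstacles. By \cite{HS}, in $d=3$ the truncated connectivity of line percolation decays no faster than a power in the supercritical phase. The local uniqueness assumption of \cite{DRS,PRS,Sap} is therefore false for this model.

The theory of reversible environments \cite{DFGW} gives an averaged invariance principle with a possibly degenerate limit. To our knowledge, neither non-degeneracy nor a quenched limit theorem was known for either model. The quenched results of \cite{DNS} assume isoperimetric regularity of the cluster itself, which is not known here.

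\subsection{Main results}

The upper density of $A\subseteq\Z^d$ is $\limsup_R|A\cap B(0,R)|/|B(0,R)|$.

\begin{theorem}\label{thm:main}
There is $L_*$, depending only on $d$ and on upper bounds for $u$ and $\rho$, such that the following holds in either model if \eqref{U} is satisfied for some $L\geq L_*$.
\begin{itemize}\itemsep0pt
\item[(a)] Almost surely $\V$ has exactly one component $\C$ of positive upper density.
\item[(b)] The component $\C$ has a core. In particular, the random walk on $\C$ satisfies the quenched invariance principle of Theorem~\ref{thm:criterion}, with positive definite covariance $\Gamma$.
\end{itemize}
\end{theorem}

The convergence also holds at the level of individual vertices. Let $\gamma_n$ be the centred Gaussian density with covariance $n\Gamma$, and let $m=\E[\mu_0\mathbf 1_{0\in\C}]$.

\begin{theorem}\label{thm:llt}
In the setting of Theorem~\ref{thm:main}, for almost every $\omega\in\{0\in\C\}$,
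\[
\lim_{n\to\infty}\ \sum_{x\in\C}\Big|\frac{\mathrm P_0[X_n=x]+\mathrm P_0[X_{n+1}=x]}2-\frac{\mu_x}m\,\gamma_n(x)\Big|=0 .
\]
\end{theorem}

Section~\ref{sec:examples} turns these theorems into unconditional statements.

\begin{corollary}\label{cor:main}
For all $d\geq3$ and $1\leq j\leq d-2$, the conclusions of Theorems~\ref{thm:main} and \ref{thm:llt} hold
\begin{itemize}\itemsep0pt
\item[(a)] in the Poisson model, for every $\rho>0$ and $u<u_0(d,\rho)$, where $u_0>0$;
\item[(b)] in the Bernoulli model, if all $p_I$ are close enough to $1$;
\item[(c)] in the Bernoulli model, for any $p_{I_0}>p_c$, if the other parameters are close enough to $1$, depending on $p_{I_0}$.
\end{itemize}
\end{corollary}

\begin{remark}
\begin{itemize}\itemsep0pt
\item[(1)] In the Poisson model, and in the Bernoulli model with equal parameters, the lattice symmetries force $\Gamma=\sigma^2\mathrm{Id}$ with $\sigma^2>0$.
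\item[(2)] The range of $j$ is optimal, since obstacles of codimension one cut the lattice into pieces of density zero. The same happens in (c) if $p_{I_0}<p_c$.
\item[(3)] We do not prove that \eqref{U} holds in the whole supercritical phase. Nor do we prove pointwise Gaussian bounds, which would require information about the corridors. Infinite components of density zero, if there are any, play no role.
\end{itemize}
\end{remark}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

In \cite{Sap}, the bad sub-boxes of a good box are contained in two small cubes. We ask instead that they be contained in a bounded number of thin tubes. Tubes have codimension two, so a generic segment avoids them, and the perforated lattice is connected.

The probability of a bad box is controlled through the least number of tubes needed. Adding or deleting one obstacle changes this number by at most one, whatever the local events are. Distant boxes share few obstacles, and so a single bound on the number of tubes works at all scales. Defects aligned along a line already appear in the renormalisation of \cite{AT}, and making a scheme insensitive to a few extra cylinders goes back to \cite{HST}.

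Following \cite{Sap}, we then prove a functional inequality by means of the perforated lattice. It is \eqref{eq:core}, obtained by Hedberg's argument \cite{Hedberg} at points where a maximal function of the hole sizes is bounded. Maximal functions of the environment are used in a related way in \cite{MO}.

The last step of \cite{Sap}, the transfer to the whole cluster, uses local uniqueness and is not available. We let the walk make the transfer. By the ergodic theorem it spends a positive fraction of its time in the core. By \eqref{eq:core} it spends little time in any small subset of the core. It therefore soon reaches a typical starting point, and from typical points reversibility gives the estimates we need. Observing the walk on a good subset is an idea from \cite{BP,Mathieu}, where the remaining holes have to be small.

\subsection{Structure of the paper}

Section~\ref{sec:perf} constructs the perforated lattice. Section~\ref{sec:cluster} derives the properties of $\C$ from a bound on the probability of bad vertices. That bound and Theorem~\ref{thm:main} are proved in Section~\ref{sec:main}. Section~\ref{sec:qip} contains the proof of Theorem~\ref{thm:criterion}, and the appendix that of Theorem~\ref{thm:llt}.

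Constants $c,C$ are deterministic and may change at each occurrence. In Sections~\ref{sec:perf} and \ref{sec:main} they depend only on $d$. Elsewhere they may also depend on the model.

\section{Lattices perforated along tubes}\label{sec:perf}

This section is deterministic. We are given an arbitrary subset of $\Z^d$, whose elements are called \emph{$0$-bad}. The other vertices are \emph{$0$-good}. A \emph{flat} is an affine subspace of $\R^d$ of dimension $d-2$. Put
\[
k=2^{d+2}+130d,\qquad L_n=L_{n-1}^4,\qquad w_n=L_{n-1}^3\qquad(n\geq1).
\]
A constant $K=K(d)\geq1$ is fixed in the proof of Proposition~\ref{prop:conn}. The integer $L_0$ is then taken large, depending on $d$.

\subsection{Bad vertices}

\begin{definition}
Let $n\geq1$. A family of flats \emph{$n$-covers} a set $D$ if every $(n-1)$-bad vertex of $D$ is within distance $w_n$ of one of the flats. Let $N_n(x)$ be the least size of a family that $n$-covers $B(x,10L_n)$. The vertex $x$ is \emph{$n$-bad} if $N_n(x)>k$, and \emph{$n$-good} otherwise.
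\end{definition}

\subsection{The construction}

Let $\Q_0$ be the set of $0$-good vertices. For $n\geq1$, let $\Q_n$ consist of those $x\in\Q_{n-1}$ for which $B(x,5L_n)$ is $n$-covered by some family of at most $k$ flats, all at distance at least $Kw_n$ from $x$. The empty family is allowed. The \emph{perforated lattice} is $\Q=\bigcap_n\Q_n$. The construction commutes with translations.

\begin{lemma}\label{l:dense}
Let $n\geq0$.
\begin{itemize}\itemsep0pt
\item[(a)] If $x$ is $n$-good, then $B(x,L_n/2)$ meets $\Q_n$.
\item[(b)] If $B(x,6L_i)$ contains no $(i-1)$-bad vertex for any $i>n$, then $B(x,L_n/2)$ meets $\Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is clear for $n=0$. Let $n\geq1$, and take at most $k$ flats that $n$-cover $B(x,10L_n)$. The number of vertices of $B(x,L_n/4)$ within distance $2Kw_n$ of these flats is at most $Ck(Kw_n)^2L_n^{d-2}=CkK^2L_n^d/L_{n-1}^2$. As $L_0$ is large, some $y_0\in B(x,L_n/4)$ is farther than $2Kw_n$ from all of them. This vertex is $(n-1)$-good, so by induction there is $y\in\Q_{n-1}$ with $|y-y_0|\leq L_{n-1}/2$. The same flats show that $y\in\Q_n$, and $|y-x|\leq L_n/2$.

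In (b), the case $i=n+1$ shows that $x$ is $n$-good. The vertex $y$ given by (a) lies in $\Q_i$ for all $i>n$, because the empty family $i$-covers $B(y,5L_i)$.
\end{proof}

\subsection{Connectivity}

\begin{proposition}\label{prop:conn}
Let $n\geq1$. Any $x,y\in\Q_n$ with $|x-y|\leq3L_n$ are joined by a nearest neighbour path of $0$-good vertices in $B(x,4L_n)$.
\end{proposition}

\begin{proof}
Let $\mathcal F_x$ and $\mathcal F_y$ be families of flats which show that $x$ and $y$ belong to $\Q_n$. Choose $z$ uniformly in the solid cube $x+[-L_n,L_n]^d$, which is contained in $y+[-4L_n,4L_n]^d$.

Fix $F\in\mathcal F_y$ and project orthogonally along $F$ onto a plane. The image of $F$ is a point at Euclidean distance at least $Kw_n$ from the image of $y$. If the segment $[y,z]$ comes within distance $2w_n$ of $F$, its image meets the disc of radius $2\sqrt d\,w_n$ about that point. The image of $z$ then lies in a fixed sector of angle at most $C/K$ with apex at the image of $y$. This has probability at most $C/K$. The same bound holds for $[x,z]$ and $F\in\mathcal F_x$.

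Fix $K$ with $2kC/K<1$. Then for some $z$ the segment $[x,z]$ stays farther than $2w_n$ from $\mathcal F_x$, and $[z,y]$ stays farther than $2w_n$ from $\mathcal F_y$. Rounding coordinates along the two segments gives a nearest neighbour path $x=z_0,\dots,z_s=y$ within distance $1$ of them. Its first part lies in $B(x,5L_n)$ and its second part in $B(y,5L_n)$. Hence every $z_i$ is $(n-1)$-good. Also $z_i\in B(x,3L_n+1)$. This proves the case $n=1$.

For $n\geq2$, use Lemma~\ref{l:dense}(a) to choose $z_i'\in\Q_{n-1}$ within distance $L_{n-1}/2$ of $z_i$, with $z_0'=x$ and $z_s'=y$. By induction, $z_i'$ and $z_{i+1}'$ are joined by a path of $0$-good vertices in $B(z_i',4L_{n-1})$. The concatenation of these paths lies in $B(x,4L_n)$.
\end{proof}

\section{Properties of the giant cluster}\label{sec:cluster}

From now on $L_0=L$, and $x$ is $0$-bad if $U_L(x)$ fails. In this section we assume that
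\begin{equation}\label{eq:bad}
\P[0\text{ is $n$-bad}]\leq L_n^{-26d}\qquad\text{for all }n\geq0.
\end{equation}

\subsection{From the perforated lattice to the cluster}

For a $0$-good $x$, let $v_x$ be the lexicographically first vertex that belongs to a large component of $\V\cap B(x,L_0)$. If $x$ and $y$ are $0$-good neighbours, both $v_x$ and $v_y$ lie in large components of $\V\cap B(x,L_0+1)$. So they are connected in $\V\cap B(x,2L_0)$.

Let $\K=\{v_x:x\in\Q\}$. By Lemma~\ref{l:dense}(b) and \eqref{eq:bad},
\begin{equation}\label{eq:tail}
\P[B(0,L_n/2)\cap\Q=\emptyset]\leq\sum_{i>n}(13L_i)^dL_{i-1}^{-26d}\leq CL_n^{-22d}.
\end{equation}
Thus $\K$ is a stationary, almost surely non-empty set. By Proposition~\ref{prop:conn} it lies in one component of $\V$, which we call $\C$. This component is stationary, and by the ergodic theorem it has a deterministic density $\theta_0>0$.

For $x\in\Z^d$, let $\pi(x)$ be the point of $\K$ nearest to $x$, with ties broken lexicographically. Let $r(x)=6L_n$, where $n\geq1$ is minimal with $|x-\pi(x)|+1\leq L_n$.

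\begin{lemma}\label{l:r}
For all neighbours $x,y\in\Z^d$, the vertices $\pi(x)$ and $\pi(y)$ are connected in $\C\cap B(x,r(x))$. Moreover $\E[r(0)^{2d}]<\infty$.
\end{lemma}

\begin{proof}
Let $r(x)=6L_n$. Write $\pi(x)=v_{x'}$ and $\pi(y)=v_{y'}$ with $x',y'\in\Q$. Since $|\pi(x)-\pi(y)|\leq2L_n$, we have $|x'-y'|\leq3L_n$. Proposition~\ref{prop:conn} gives a path of $0$-good vertices from $x'$ to $y'$ in $B(x',4L_n)$. It yields a path in $\V$ from $v_{x'}$ to $v_{y'}$ inside $B(x',4L_n+2L_0)\subseteq B(x,6L_n)$.

If $n\geq1$ and $B(0,L_n/2)$ meets $\Q$, then $r(0)\leq6L_n$. By \eqref{eq:tail},
\[
\E[r(0)^{2d}]\leq C+C\sum_{n\geq1}L_{n+1}^{2d}L_n^{-22d}=C+C\sum_{n\geq1}L_n^{-14d}<\infty.\qedhere
\]
\end{proof}

\subsection{Uniqueness of the giant cluster}

The next argument is a variant of that of Newman and Schulman \cite{NS}.

\begin{lemma}\label{l:unique}
Almost surely every component of $\V$ other than $\C$ has density zero.
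\end{lemma}

\begin{proof}
By ergodicity, the supremum $\theta^*$ of the upper densities of all components is constant. Suppose the lemma fails. Then with positive probability there is a component $\C'\neq\C$ whose upper density exceeds $\theta^*-\theta_0$. This is immediate if $\theta^*=\theta_0$. If $\theta^*>\theta_0$, take a component of upper density greater than $\max\{\theta_0,\theta^*-\theta_0\}$.

For some fixed $R$, with positive probability both $\C$ and such a $\C'$ meet $B(0,R)$. Delete all obstacles within distance $R+\rho$ of $0$. The new configuration has law $\P$ conditioned on an event of positive probability. Yet with positive probability it has a component containing $\C\cup\C'$, whose upper density exceeds $\theta^*$. This is a contradiction.
\end{proof}

\subsection{The capacity inequality}

For a constant $M$, call $(x,R)$ \emph{regular} if $\sum_{y\in B(x,R)}r(y)^{2d}\leq MR^d$. Define
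\[
\Sigma=\{x\in\K:(x,R)\text{ is regular for all integers }R\geq1\}.
\]
By Lemma~\ref{l:r} and the ergodic theorem we can fix $M$ so that $\P[0\in\Sigma]>0$ and so that, almost surely, $(0,R)$ is regular for all large $R$.

For $f:\C\to\R$ put $\tilde f=f\circ\pi$, a function on $\Z^d$. Let $|\nabla\tilde f|(y)$ be the maximum of $|\tilde f(y)-\tilde f(y')|$ over the neighbours $y'$ of $y$ in $\Z^d$. Let $g(y)^2$ be the sum of $(f(y)-f(z))^2$ over the edges $\{y,z\}$ of $\C$, with $g=0$ off $\C$. Then $\sum_yg(y)^2=2\En(f)$. We write $\M$ for the Hardy--Littlewood maximal operator on $\Z^d$. It is bounded on $\ell^2$ and of weak type $(1,1)$.

\begin{lemma}\label{l:grad}
If $(x,R)$ is regular, then
\[
\sum_{y\in B(x,R)}|\nabla\tilde f|(y)\leq CR^{d/2}\,\|g\|_{\ell^2(B(x,CR))}.
\]
\end{lemma}

\begin{proof}
Regularity gives $r(y)\leq C\sqrt R$ on $B(x,R)$. Let $g'$ be the restriction of $g$ to $B(x,CR)$. Summing along a simple path provided by Lemma~\ref{l:r}, we get for $y\in B(x,R)$
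\[
|\nabla\tilde f|(y)\leq\sum_{z\in B(y,r(y))}g(z)\leq Cr(y)^d\,\M g'(y).
\]
Now sum over $y$, and use the Cauchy--Schwarz inequality and $\|\M g'\|_2\leq C\|g'\|_2$.
\end{proof}

\begin{proposition}\label{prop:core}
The set $\Sigma$ is a core of $\C$.
\end{proposition}

\begin{proof}
Let $f\neq0$ be finitely supported and let $x\in\Sigma$, so that $\tilde f(x)=f(x)$. For $y\neq x$ we have $|y-\pi(y)|\leq r(y)\leq C|y-x|^{1/2}$. Hence $\tilde f$ is finitely supported too, and its averages $a_i$ over $B(x,2^i)$ tend to $0$.

The $\ell^1$ Poincar\'e inequality for cubes of $\Z^d$ and Lemma~\ref{l:grad} give
\[
|a_i-a_{i+1}|\leq C2^{i(1-d)}\sum_{y\in B(x,2^{i+1})}|\nabla\tilde f|(y)\leq C2^{i(1-d/2)}\|g\|_{\ell^2(B(x,C2^i))}.
\]
The bound for $i=0$ also applies to $|f(x)-a_0|$. With $H=\M(g^2)$ we obtain
\[
|f(x)|\leq C\sum_{i\geq0}\min\big\{2^iH(x)^{1/2},\,2^{i(1-d/2)}\En(f)^{1/2}\big\}\leq CH(x)^{\frac{d-2}{2d}}\En(f)^{\frac1d}.
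\]
So $f(x)\geq1$ implies $H(x)\geq c\,\En(f)^{-2/(d-2)}$. By the weak type inequality, this holds for at most $C\,\En(f)^{1+2/(d-2)}$ vertices, which is \eqref{eq:core}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Lemma~\ref{l:unique}, Proposition~\ref{prop:core} and Theorem~\ref{thm:criterion}, it remains to prove \eqref{eq:bad}. We take $L_*\geq\rho$. Then, by induction on $n$, whether $x$ is $n$-bad depends only on the obstacles within distance $11L_n$ of $x$. The same is true of $N_n(x)$.

\begin{lemma}\label{l:lip}
For $n\geq1$, adding or deleting one obstacle changes $N_n(x)$ by at most $1$.
\end{lemma}

\begin{proof}
The obstacle is contained in a flat $F$. The set of $(n-1)$-bad vertices changes only within distance $11L_{n-1}\leq w_n$ of $F$. So a family that $n$-covers $B(x,10L_n)$ in one of the two configurations does so in the other once $F$ is added to it.
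\end{proof}

\begin{proposition}
If \eqref{U} holds with $L\geq L_*$, then \eqref{eq:bad} holds.
\end{proposition}

\begin{proof}
The case $n=0$ follows from \eqref{U}. For $n\geq1$ put $q_n=\P[N_n(0)\geq5]$ in the Poisson model, and $q_n=\P[N_n(0)>k]$ in the Bernoulli model. It suffices to show that $q_n\leq L_n^{-26d}$. A union bound gives
\[
q_1\leq(21L_1)^dL_0^{-110d}\leq L_0^{-104d}=L_1^{-26d}.
\]
Let $n\geq2$, write $\ell=L_{n-1}$, and assume $q_{n-1}\leq\ell^{-26d}$. There are at most $(21\ell^4)^{5d}\leq\ell^{25d}$ ways to choose five vertices in $B(0,10L_n)$.

\emph{Poisson model.} Take a maximal set of $(n-1)$-bad vertices of $B(0,10L_n)$ with mutual distances greater than $w_n$. Any flats through these vertices, one for each, $n$-cover $B(0,10L_n)$. So if $N_n(0)\geq5$, there are five such vertices.

Fix $x_1,\dots,x_5$ with mutual distances greater than $w_n=\ell^3$. Call an obstacle \emph{shared} if it is within distance $11\ell$ of at least two of them. The number of shared obstacles is Poisson. By \eqref{eq:shared} its mean $\nu$ is at most $Cu\ell^{-2}$, hence at most $\ell^{-1}$ when $L_*$ is large. The probability of at least $130d$ shared obstacles is therefore at most $\nu^{130d}\leq\ell^{-130d}$.

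Let $A_i$ be the event that $N_{n-1}(x_i)\geq5$ in the configuration with all shared obstacles deleted. The events $A_1,\dots,A_5$ and the set of shared obstacles depend on disjoint parts of the Poisson process, so they are independent. In particular $e^{-\nu}\P[A_i]\leq q_{n-1}$, and $\P[A_i]\leq2q_{n-1}$.

Suppose that all $x_i$ are $(n-1)$-bad and that there are fewer than $130d$ shared obstacles. Since $k+1-130d\geq5$, Lemma~\ref{l:lip} shows that all $A_i$ occur. Thus
\[
q_n\leq\ell^{25d}\big((2q_{n-1})^5+\ell^{-130d}\big)\leq33\,\ell^{-105d}\leq L_n^{-26d}.
\]

\emph{Bernoulli model.} Take a maximal set $S$ of $(n-1)$-bad vertices of $B(0,10L_n)$ such that $|x_I-y_I|>22\ell$ for all distinct $x,y\in S$ and all $I$ with $|I|=d-j$. By maximality, every $(n-1)$-bad vertex of $B(0,10L_n)$ is within distance $22\ell\leq w_n$ of a subspace $\{z:z_I=x_I\}$ with $x\in S$. Hence $N_n(0)\leq2^d|S|$, and $N_n(0)>k$ implies $|S|\geq5$. Five vertices separated in this way are $(n-1)$-bad independently. So $q_n\leq\ell^{25d}q_{n-1}^5\leq L_n^{-26d}$.
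\end{proof}

\section{Proof of Theorem~\ref{thm:criterion}}\label{sec:qip}

We return to the setting of Section~\ref{sec:general}, with a core $\Sigma$. All statements below hold for almost every $\omega\in\{0\in\C\}$.

\subsection{Auxiliary results}

\subsubsection{The environment process and the corrector}

We recall the standard construction; see \cite{BB,MP} and \cite[Sections~2 and 3]{Biskup}. The chain $(\tau_{X_t}\omega)$ is reversible for the probability measure proportional to $\mu_0\mathbf 1_{0\in\C}\P$. It is ergodic: an invariant function is constant along the connected graph $\C$, and its value there is shift invariant. Consequently there is a constant $\theta>0$ such that
\begin{equation}\label{eq:time}
\frac1n|\{t<n:X_t\in\Sigma\}|\to2\theta\qquad\mathrm P_0\text{-almost surely.}
\end{equation}

Consider square integrable fields $F(\omega,e)$, where $\{0,e\}$ is an edge of $\C$. Project the field $-e$ orthogonally onto the closure of the gradients $\varphi(\tau_e\omega)-\varphi(\omega)$ of bounded $\varphi:\Omega\to\R^d$. The projection sums to zero around the cycles of $\C$. It therefore defines $\chi:\C\to\R^d$ with $\chi(0)=0$, and by orthogonality $x+\chi(x)$ is harmonic. By the martingale invariance principle and ergodicity,
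\[
Y_t=X_t+\chi(X_t)
\]
satisfies the quenched invariance principle with a deterministic, possibly degenerate, covariance $\Gamma$.

Let $\En_R(f)$ be the part of $\En(f)$ that comes from edges inside $B(0,R)$. By the construction of $\chi$ and the ergodic theorem, for every rational $\eta>0$ there is a bounded $\varphi$ such that $\psi(x)=\chi(x)-\varphi(\tau_x\omega)$ satisfies
\begin{equation}\label{eq:approx}
\limsup_{R\to\infty}R^{-d}\En_R(\psi)\leq\eta.
\end{equation}

\subsubsection{Occupation times}

\begin{lemma}\label{l:occ}
For $x\in\C$ and finite $A\subset\Sigma$, the expected number of visits to $A$ under $\mathrm P_x$ is at most $C|A|^{2/d}$.
\end{lemma}

\begin{proof}
Let $D\ni x$ be a finite subset of $\C$. Let $\mu_yh(y)$ be the expected number of visits to $y$ before the exit from $D$. Then $\En(h,f)=f(x)$ for all $f$ supported in $D$, where $\En(\cdot,\cdot)$ is the associated bilinear form. For $s>0$ we get
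\[
\En(h\wedge s)\leq\En(h,h\wedge s)\leq s.
\]
By \eqref{eq:core} applied to $(h\wedge s)/s$, at most $Cs^{-d/(d-2)}$ vertices of $\Sigma$ have $h\geq s$. Hence
\[
\sum_{y\in A}h(y)\leq\int_0^\infty\min\{|A|,Cs^{-d/(d-2)}\}\,ds\leq C|A|^{2/d}.
\]
Finally use $\mu_y\leq2d$ and let $D\uparrow\C$.
\end{proof}

\subsubsection{Typical starting points}

The following lemma uses the forward and backward martingales of \cite{LZ,NPSS}.

\begin{lemma}\label{l:LZ}
Let $n,R\geq1$ be integers, and let $T$ be the exit time from $B(0,2R)$. For $0<s\leq R$ and $F:\C\to\R$,
\begin{align}
\sum_{x\in\C\cap B(0,R)}\mathrm P_x\Big[\max_{t\leq n}|X_t-x|\geq s\Big]&\leq CR^de^{-cs^2/n},\label{eq:LZ1}\\
\sum_{x\in\C\cap B(0,R)}\mathrm E_x\Big[\max_{t\leq n,\,t<T}|F(X_t)-F(x)|^2\Big]&\leq Cn\,\En_{2R}(F).\label{eq:LZ2}
\end{align}
\end{lemma}

\begin{proof}
Let $Z$ be the walk on $D=\C\cap B(0,2R)$ obtained by replacing each step that leaves $D$ with a pause. Let $P$ be its transition operator. This chain is reversible for $\mu$, and it can be coupled to agree with $X$ before time $T$. Start it from $\mu/\mu(D)$ and put
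\[
\xi_i=F(Z_{i+1})-PF(Z_i),\qquad\xi_i^*=F(Z_i)-PF(Z_{i+1}).
\]
The $\xi_i$ are martingale differences. By reversibility, so are $\xi^*_{n-1},\dots,\xi^*_0$, in this order. Moreover
\[
2\big(F(Z_t)-F(Z_0)\big)=\sum_{i<t}(\xi_i-\xi_i^*)+(F-PF)(Z_t)-(F-PF)(Z_0).
\]
Each of $\xi_i$, $\xi_i^*$ and $(F-PF)(Z_i)$ has second moment at most $2\En_{2R}(F)/\mu(D)$. Apply Doob's inequality to the two sums, and bound the maximum of the squared remaining terms by their sum over $t\leq n$. Multiplying by $\mu(D)$ gives \eqref{eq:LZ2}.

If $F$ is a coordinate function, all these variables are bounded by $2$. The maximal form of Azuma's inequality and $\mu(D)\leq CR^d$ then give \eqref{eq:LZ1}. Here we use that a walk started in $B(0,R)$ is still in $D$ when it first reaches distance $s$ from its starting point.
\end{proof}

\subsection{Diffusive upper bound}

\begin{lemma}\label{l:tight}
$\displaystyle\lim_{\lambda\to\infty}\limsup_{n\to\infty}\mathrm P_0\Big[\max_{t\leq n}|X_t|>\lambda\sqrt n\Big]=0$.
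\end{lemma}

\begin{proof}
Let $\lambda,b\geq1$ be integers and $R=\lambda2^b$. It suffices to bound the probability that the walk leaves $B(0,R)$ by time $4^{b+1}$. For $1\leq i\leq b$ put
\[
s_i=\tfrac18R\,2^{-(b-i)/2},\qquad\eps_i=\exp(-c'\lambda^22^{b-i}).
\]
Then $\sum_is_i\leq R/2$. We fix $c'>0$ so that, for $n=4^{i+1}$ and $s=s_i$, the right side of \eqref{eq:LZ1} is at most $CR^d\eps_i^2$. The set
\[
A_i=\Big\{x\in\Sigma\cap B(0,R):\mathrm P_x\Big[\max_{t\leq4^{i+1}}|X_t-x|\geq s_i\Big]>\eps_i\Big\}
\]
then has at most $CR^d\eps_i$ elements. Let $\sigma_i$ be the first time $t\geq4^{i-1}$ with $X_t\in(\Sigma\cap B(0,R))\setminus A_i$. Say that scale $i$ \emph{fails} if
\begin{itemize}\itemsep0pt
\item the walk visits $A_i$ at least $\theta4^i$ times, or
\item $\sigma_i<\infty$, and the walk reaches distance $s_i$ from $X_{\sigma_i}$ within the next $4^{i+1}$ steps.
\end{itemize}
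By Lemma~\ref{l:occ} and the strong Markov property, some scale fails with probability at most
\begin{equation}\label{eq:fail}
\sum_{i\leq b}\big(C\lambda^24^{b-i}\eps_i^{2/d}+\eps_i\big).
\end{equation}
This tends to $0$ as $\lambda\to\infty$, uniformly in $b$.

Let $G_J$ be the event that for every $i\geq J$ the walk is in $\Sigma$ at no fewer than $\theta4^i$ of the times in $[4^{i-1},4^i)$. By \eqref{eq:time}, $\mathrm P_0[G_J]\to1$ as $J\to\infty$. Suppose that $G_J$ occurs, that no scale fails, and that $b\geq J$ is so large that $4^J\leq R/2$. We claim that
\[
\max_{t\leq4^i}|X_t|\leq4^J+\sum_{J\leq l<i}s_l\leq R\qquad\text{for }J\leq i\leq b+1.
\]
This is clear for $i=J$. Assume it for some $i\leq b$. During $[4^{i-1},4^i)$ the walk is in $B(0,R)$, and it visits $\Sigma$ more often than $A_i$. Therefore $\sigma_i<4^i$. From $\sigma_i$ until time $4^{i+1}$ the walk stays within distance $s_i$ of $X_{\sigma_i}$, which proves the claim for $i+1$.

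So for large $b$ the exit probability is at most $\mathrm P_0[G_J^c]$ plus \eqref{eq:fail}. Let $b$, then $J$, then $\lambda$ tend to infinity.
\end{proof}

\subsection{Convergence and non-degeneracy}

\begin{lemma}\label{l:chi}
$n^{-1/2}\max_{t\leq n}|\chi(X_t)|\to0$ in $\mathrm P_0$-probability.
\end{lemma}

\begin{proof}
Fix $\eps>0$. By Lemma~\ref{l:tight} and the invariance principle for $Y$, there are $\lambda$ and $\delta\in(0,1)$ such that, with $R=\lceil\lambda\sqrt n\rceil$ and for all large $n$, the event
\begin{equation}\label{eq:start}
\max_{t\leq n}|X_t|\leq R,\qquad\max_{t\leq\delta n}\big(|X_t|+|Y_t|\big)\leq\eps\sqrt n
\end{equation}
has probability at least $1-\eps$. With $T$ as in Lemma~\ref{l:LZ}, let
\[
A=\Big\{x\in\Sigma\cap B(0,R):\mathrm P_x\Big[\max_{t\leq n,\,t<T}|\chi(X_t)-\chi(x)|>\eps\sqrt n\Big]>\eps\Big\}.
\]
Apply \eqref{eq:LZ2} to the coordinates of the function $\psi$ from \eqref{eq:approx}. Since $\chi-\psi$ is bounded, we get $|A|\leq C\eps^{-3}\eta R^d$ for large $n$. As $\eta$ is arbitrary, $|A|=o(n^{d/2})$. By Lemma~\ref{l:occ}, the expected number of visits to $A$ is $o(n)$.

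Let $\sigma$ be the hitting time of $(\Sigma\cap B(0,R))\setminus A$. By \eqref{eq:time}, with probability tending to $1$ the walk visits $\Sigma$ at least $\theta\delta n$ times before time $\delta n$. Hence the probability that \eqref{eq:start} holds and $\sigma>\delta n$ tends to $0$. If \eqref{eq:start} holds and $\sigma\leq\delta n$, then $|\chi(X_t)|\leq\eps\sqrt n$ for $t\leq\sigma$, and $T>n$. The strong Markov property at $\sigma$ now gives
\[
\limsup_{n\to\infty}\mathrm P_0\Big[\max_{t\leq n}|\chi(X_t)|>2\eps\sqrt n\Big]\leq2\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Lemma~\ref{l:chi}, $X$ has the same scaling limit as $Y$. Suppose that $v\cdot\Gamma v=0$ for a unit vector $v$. Then there is $\lambda$ such that, for every $\eps>0$ and all large $n$, with probability at least $3/4$ the walk stays until time $n$ in
\[
S=\{x\in B(0,\lambda\sqrt n):|v\cdot x|\leq\eps\sqrt n\}.
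\]
By \eqref{eq:time}, the expected number of visits to $\Sigma\cap S$ is then at least $\theta n/2$. By Lemma~\ref{l:occ}, it is at most $C|S|^{2/d}\leq C(\eps\lambda^{d-1})^{2/d}n$. For small $\eps$ this is a contradiction, so $\Gamma$ is positive definite.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:llt}}

Let $P$ be the transition operator of the walk on $\C$, and let $\|\cdot\|_p$ be the norm of $\ell^p(\C,\mu)$. Put $h_n(x)=\mathrm P_0[X_n=x]/\mu_x$ and $\bar h_n=\frac12(h_n+h_{n+1})$. We must show that $\|\bar h_n-\gamma_n/m\|_1\to0$. Fix $\eps>0$.

\emph{Step 1: truncation.} Since $P$ is a self-adjoint Markov operator, Stein's maximal theorem \cite{Stein} gives $\|\sup_t|P^{2t}f|\|_2\leq C\|f\|_2$. Applying this also to $Pf$, we get the same bound for the supremum over all powers.

Let $A\subset\C$ satisfy $\mu(A)\leq\eta n^{d/2}$. Then $D=\{x\in\Sigma:\sup_tP^t\mathbf 1_A(x)>\eps\}$ has at most $C\eps^{-2}\eta n^{d/2}$ elements. By \eqref{eq:time} and Lemma~\ref{l:occ}, we can fix $\eta=\eta(\eps)$ so that, for large $n$ and all such $A$, the walk hits $\Sigma\setminus D$ by time $n$ with probability at least $1-2\eps$. The strong Markov property then gives $\mathrm P_0[X_n\in A]\leq3\eps$.

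Take $A=\{h_n>\eta^{-1}n^{-d/2}\}$ and $h_n'=h_n\mathbf 1_{A^c}$. We obtain $0\leq h_n'\leq\eta^{-1}n^{-d/2}$ and $\|h_n-h_n'\|_1\leq3\eps$.

\emph{Step 2: smoothing.} Let $l=\lfloor n/2\rfloor$ and $f=\frac12n^{d/2}(I+P)P^{n-l}h_l'$. Since $P$ is a contraction in $\ell^1$ and $\ell^\infty$,
\[
\|\bar h_n-n^{-d/2}f\|_1\leq3\eps,\qquad0\leq f\leq C_\eps.
\]
We have $\|n^{d/2}h_l'\|_2^2\leq C_\eps n^{d/2}$, and $(1-s)(1+s)^2s^{2(n-l)}\leq C/n$ on $[-1,1]$. By the spectral theorem,
\begin{equation}\label{eq:energy}
\En(f)=\langle f,(I-P)f\rangle_\mu\leq C_\eps n^{d/2-1}.
\end{equation}

\emph{Step 3: the Poincar\'e inequality.} Let $\lambda$ and $1/\delta$ be positive integers. Split $\Lambda=[-\lambda\sqrt n,\lambda\sqrt n)^d$ into cubes $Q$ of side $\delta\sqrt n$. Let $a_Q$ be the average of $\tilde f=f\circ\pi$ over $Q\cap\Z^d$. For large $n$ the pair $(0,\lceil\lambda\sqrt n\rceil)$ is regular. The $\ell^1$ Poincar\'e inequality in each cube, Lemma~\ref{l:grad} and \eqref{eq:energy} give
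\[
\sum_Q\sum_{x\in Q\cap\Z^d}|\tilde f(x)-a_Q|\leq C\delta\sqrt n\,(\lambda\sqrt n)^{d/2}\En(f)^{1/2}\leq C_{\eps,\lambda}\,\delta\,n^{d/2}.
\]

Next, $\sum_{x\in\C\cap\Lambda}|f(x)-\tilde f(x)|=o(n^{d/2})$. To see this, fix $s$ and consider first the vertices $x$ whose graph distance in $\C$ to $\pi(x)$ is at most $s$. Their contribution is at most
\[
C_s\,|\Lambda|^{1/2}\En(f)^{1/2}=O(n^{(d-1)/2}).
\]
By the ergodic theorem, the other vertices of $\C$ have a density that tends to $0$ as $s\to\infty$. Since $f$ is bounded, the claim follows.

\emph{Step 4: identification.} For a function $F$ on $\C$, let $\mathsf AF$ be equal on each $Q\cap\C$ to the $\mu$-average of $F$ over that set. The $\ell^1(\mu)$ distance from $F$ to its average is at most twice its distance to any constant. Steps 2 and 3 therefore give
\[
\limsup_{n\to\infty}\|(\bar h_n-\mathsf A\bar h_n)\mathbf 1_\Lambda\|_1\leq6\eps+C_{\eps,\lambda}\,\delta.
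\]
By the invariance principle, $\sum_{x\in Q\cap\C}\mu_x\bar h_n(x)=(1+o(1))\int_Q\gamma_n$. By the ergodic theorem, $\mu(Q\cap\C)=(1+o(1))\,m\,(\delta\sqrt n)^d$. As $\gamma_1$ is Lipschitz, it follows that
\[
\limsup_{n\to\infty}\|(\mathsf A\bar h_n-\gamma_n/m)\mathbf 1_\Lambda\|_1\leq C_\lambda\,\delta.
\]
If $\lambda$ is large, then $\bar h_n$ and $\gamma_n/m$ both have $\mu$-mass at most $\eps$ outside $\Lambda$ for all large $n$. Letting $\delta\to0$ gives $\limsup_n\|\bar h_n-\gamma_n/m\|_1\leq8\eps$. Since $\eps$ is arbitrary, the theorem follows.\qed

\end{document}
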